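\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rc}{\dot{\mathbb{R}}^n}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Lp}{L_{p(\cdot)}}
\newcommand{\Fs}{F^{s(\cdot)}_{p(\cdot),2}}
\newcommand{\Clog}{C^{\log}_{loc}(\R^n)}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\Av}[2]{\Big\langle #1\Big\rangle_{#2}}
\newcommand{\supp}{\operatorname{supp}}

\title{Spaces of variable smoothness and integrability:\\ Characterization by the fractional Laplacian of variable order}
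\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For constant $s>0$ the space $F^s_{p,2}(\R^n)$ is the domain of $(-\Delta)^{s/2}$ in $L_p(\R^n)$. We ask when the space $\Fs(\R^n)$ of Diening, H\"ast\"o and Roudenko is the domain of $(-\Delta)^{s(x)/2}$ in $\Lp(\R^n)$, that is, when it is characterized by hypersingular integrals of differences. The $\log$-H\"older continuity of $s$, under which the spaces are defined, is not enough. For every $\log$-H\"older order we characterize the boundedness of the operator by a Carleson condition.

For orders of vanishing logarithmic mean oscillation we give a necessary and sufficient condition for the full identification. It consists of the Carleson condition and a pointwise inequality $p(x)>p_s(x)$, where the critical exponent $p_s$ is read off from an explicit product built from $s$. As a consequence, a modulus of continuity $\omega$ for $s$ guarantees the identification if and only if $\int_0^1\omega(r)^2\log(1/r)\,dr/r<\infty$.
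\end{abstract}

\section{Introduction}

Spaces of variable smoothness were first introduced as domains of operators of variable order. Unterberger and Bokobza \cite{UB} developed a calculus for symbols such as $(1+|\xi|^2)^{s(x)/2}$, Leopold \cite{Le} built function spaces on such symbols, and Jacob and Leopold \cite{JL} used them to construct Feller semigroups. In these works the order $s$ is smooth.

The present theory starts from another definition. Diening, H\"ast\"o and Roudenko \cite{DHR} put the weights $2^{js(x)}$ into the Littlewood--Paley decomposition and let the integrability vary too. Their spaces $F^{s(\cdot)}_{p(\cdot),q(\cdot)}(\R^n)$ need only local $\log$-H\"older continuity of $s$, see \cite{Ke}. Under this assumption Kempka and Vyb\'\i ral \cite{KV} characterized them by ball means of the absolute values of differences.

This leaves the question whether the spaces still describe the operators. The basic case is
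\begin{equation}\label{eq:question}
\|f|\Fs\|\approx\|f|\Lp\|+\|(-\Delta)^{s(x)/2}f|\Lp\|,
\end{equation}
where $(-\Delta)^{s(x)/2}$ has the symbol $|\xi|^{s(x)}$. This operator is an integral of differences \emph{without} absolute values. For constant exponents, \eqref{eq:question} is the characterization of potentials by hypersingular integrals, which goes back to Stein \cite{St}; see also \cite{Sa}. For variable $p$ and constant $s$ it follows from the work of Almeida and Samko \cite{AS} together with \cite{DHR}. For smooth $s$ the pseudodifferential calculus is available. For non-smooth $s$ the results known to us concern other questions. The associated Markov process is studied under Dini conditions in \cite{Ba,Jin} and under H\"older conditions in \cite{Kue}, and \cite{CR} treats a different operator, defined by an extension problem.

The aim of this paper is to find the exact conditions for \eqref{eq:question}. Two obstructions appear, neither of which is seen by ball means of differences. The first one is the Carleson condition
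\begin{equation}\label{eq:C}\tag{C}
\sup_{|Q|\le1}\frac1{|Q|}\int_Q\int_Q\frac{|s(x)-s(y)|^2}{|x-y|^n}\log\Big(e+\frac1{|x-y|}\Big)\,dx\,dy<\infty,
\end{equation}
where $Q$ runs over cubes. The second one is a lower bound on the integrability: the order $s$ determines a function $p_s\ge1$ on $\R^n\cup\{\infty\}$, which $p$ has to exceed. Suppose that $s$ is $\log$-H\"older continuous, that $\inf s>0$, and that
\begin{equation}\label{eq:V}\tag{V}
\lim_{r\to0}\ \sup_{|Q|\le r}\ \frac{\log(1/|Q|)}{|Q|^2}\int_Q\int_Q|s(x)-s(y)|\,dx\,dy=0 .
\end{equation}
Our main result, Theorem \ref{thm:main}, states that
\[
\eqref{eq:question}\text{ holds}\quad\Longleftrightarrow\quad\eqref{eq:C}\text{ holds and }p(x)>p_s(x)\text{ for all }x\in\R^n\cup\{\infty\}.
\]
The same condition decides whether $(\Lambda^2-\Delta)^{s(x)/2}$ is an isomorphism of $\Fs$ onto $\Lp$ for large $\Lambda$. Both obstructions do occur, and the maximum of $p_s$ can be any number in $[1,\infty)$. In terms of a modulus of continuity $\omega$ of $s$, the sharp condition for \eqref{eq:question} is
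\begin{equation}\label{eq:D}
\int_0^1\omega(r)^2\log\frac1r\,\frac{dr}r<\infty .
\end{equation}
It is weaker than Dini continuity and stronger than $\log$-H\"older continuity.

Assumption \eqref{eq:V} holds if $s$ has a modulus $o(1/\log(1/r))$, and also for the usual borderline example $s(x)=\sigma+c/\log(e+1/|x|)$. The inequality $\gtrsim$ in \eqref{eq:question} is characterized in Theorem \ref{thm:bound} for all $\log$-H\"older orders. We do not characterize the two-sided estimate when \eqref{eq:V} fails.

The proofs rest on a reduction of the operator to $I+\Pi^*$, where $\Pi$ is a dyadic paraproduct with an explicit symbol. Isolating a paraproduct is the idea of the $T(1)$ theorem of David and Journ\'e \cite{DJ}. The relation between Carleson conditions and reverse H\"older inequalities for infinite products is known from Fefferman, Kenig and Pipher \cite{FKP} and from the theory of exponential martingales \cite{Ka}. Pereyra \cite{Pe} proved that such inequalities govern the resolvents of dyadic paraproducts on the line. We prove the local, variable exponent version of her theorem that we need.

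Section \ref{sec:notation} fixes the notation and lists the known inequalities that are used. The reduction is stated and proved in Section \ref{sec:reduction}. Section \ref{sec:hyper} contains the main theorems, their proofs and the examples.

\section{Notation}\label{sec:notation}

We write $g\in\Clog$ if $g$ is real-valued and $|g(x)-g(y)|\le c/\log(e+1/|x-y|)$ for all $x\neq y$. Such a function is bounded, and $g^-$, $g^+$ denote its infimum and supremum. \emph{Throughout the paper} $s,p\in\Clog$, $p^->1$, and
\[
|p(x)-p(\infty)|\le c/\log(e+|x|)
\]
for some number $p(\infty)$. Thus $p$ is continuous on the one-point compactification $\Rc=\R^n\cup\{\infty\}$. A prime on an exponent denotes the conjugate exponent.

The symbol $\|\cdot\|$ stands for the Luxemburg norm of $\Lp=\Lp(\R^n)$. For sequences we put $\|(g_j)\|=\|(\sum_j|g_j|^2)^{1/2}\|$. We recall from \cite{DHHR} that
\begin{equation}\label{eq:chi}
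\|\chi_Q\|\approx|Q|^{1/p(x)}\qquad\text{for cubes $Q$ with $|Q|\le1$ and $x\in Q$.}
\end{equation}
The mean of $g$ over $Q$ is $\av gQ$. The Hardy--Littlewood maximal operator is $\cM$, and $\cM_rg=(\cM|g|^r)^{1/r}$. Finally, $\eta_{l,L}(x)=2^{ln}(1+2^l|x|)^{-L}$.

\subsection{The spaces $\Fs(\R^n)$}

Fix a radial $\varphi_0\in C^\infty(\R^n)$ with $0\le\varphi_0\le1$, $\varphi_0(\xi)=1$ for $|\xi|\le1$ and $\varphi_0(\xi)=0$ for $|\xi|\ge2$. Let $\varphi_j=\varphi_0(2^{-j}\cdot)-\varphi_0(2^{-j+1}\cdot)$ for $j\ge1$, and $S_j=\varphi_0(2^{-j}D)$. The space $F=\Fs(\R^n)$ consists of all $f\in\cS'$ with
\[
\|f|F\|=\big\|\big(2^{js}\varphi_j(D)f\big)_{j\ge0}\big\|<\infty .
\]
We also need the decomposition that starts at a level $N\in\N_0$. It is given by $\phi_N=\varphi_0(2^{-N}\cdot)$ and $\phi_l=\varphi_l$ for $l>N$. With $\phi_{N-1}=0$ we put
\[
f_{(l)}=\phi_l(D)f,\qquad \tilde\phi_l=\phi_{l-1}+\phi_l+\phi_{l+1},\qquad l\ge N .
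\]
The Schwartz functions with compactly supported Fourier transform form the space $\cS_c$.

\subsection{Dyadic martingales}

Let $\cD_k$ be the family of dyadic cubes of side $2^{-k}$. A function is \emph{$k$-measurable} if it is constant on each of them. Let $E_k$ be the corresponding conditional expectation and $d_j=E_j-E_{j-1}$. A \emph{difference sequence} is a uniformly bounded sequence $\beta=(\beta_j)_{j\ge1}$ of real functions with $d_j\beta_j=\beta_j$. Its Carleson norms are
\[
[\beta]_N^2=\sup_{k\ge N}\ \sup_{Q\in\cD_k}\Av{\sum_{j>k}\beta_j^2}Q .
\]
Their finiteness does not depend on $N$. If $\beta_j=d_jb$, the John--Nirenberg inequality gives
\begin{equation}\label{eq:JN}
[\beta]_N\approx\sup_{k\ge N}\ \sup_{Q\in\cD_k}\av{|b-\av bQ|}Q .
\end{equation}
For $N<m\le\infty$ the paraproduct and its transpose are
\[
\Pi_\beta g=\sum_{N<j\le m}\beta_jE_{j-1}g,\qquad \Pi^*_\beta g=\sum_{N<j\le m}E_{j-1}(\beta_jd_jg).
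\]
The values of $N$ and $m$ will be clear from the context.

To the order $s$ we attach two difference sequences,
\[
\delta_j=\frac{E_j(2^{js})}{E_{j-1}(2^{js})}-1\qquad\text{and}\qquad\gamma_j=(j\ln2)\,d_js,
\]
and the numbers
\[
\mu_N=\sup_{k\ge N}\ \sup_{Q\in\cD_k}k\,\av{|s-\av sQ|}Q .
\]
The $\mu_N$ are bounded. Under \eqref{eq:V} we have $\mu_N\to0$, and hence $\|\gamma_j\|_\infty\to0$.

\subsection{Known inequalities}

The following estimates hold for $g\in\Lp$, with constants independent of $N$ and $m$.
\begin{itemize}
\item[(F1)] $\|\cM_rg\|\lesssim\|g\|$ for $1\le r<p^-$, and $\|(\cM_rv_j)\|\lesssim\|(v_j)\|$ for $1\le r<\min(2,p^-)$.
\item[(F2)] $\|g\|\approx\|(g_{(l)})_{l\ge N}\|\approx\|E_Ng\|+\|(d_jg)_{j>N}\|$, and $\|\sum_{l\ge N}\tilde\phi_l(D)v_l\|\lesssim\|(v_l)\|$.
\item[(F3)] $\|\Pi_\beta g\|+\|\Pi_\beta^*g\|\lesssim[\beta]_N\|g\|$.
\item[(F4)] $\|g\|\lesssim\|\cM^\#g\|$, where $\cM^\#g(x)=\sup\av{|g-\av gQ|}Q$ over all dyadic cubes $Q\ni x$.
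\end{itemize}
For (F1) see \cite{CFMP}. Estimates (F2)--(F4) are classical in $L_2(w)$ for Muckenhoupt weights $w\in A_2$, with constants controlled by $[w]_{A_2}$, see \cite{Ku,CMP,Ch,Du}. Any inequality between two functions that holds in all these spaces in this sense holds in $\Lp$, by the extrapolation theorem of \cite{CFMP}. We also use Carleson's embedding: if $v_j\ge0$ is $j$-measurable and $Q\in\cD_k$, then
\begin{equation}\label{eq:embed}
\Av{\sum_{j>k}v_{j-1}\beta_j^2}Q\le[\beta]_k^2\,\Av{\sup_{j\ge k}v_j}Q .
\end{equation}

\section{Reduction to a paraproduct}\label{sec:reduction}

In this section $s$ may have any sign. We fix $1\le N<m\le\infty$ and write $l_*=\min(l,m)$. The parameter $N$ cuts off the growth of a symbol at low frequencies, and $m$ does so at high frequencies.

\begin{dfn}\label{dfn:type}
A smooth function $P:[s^-,s^+]\times\R^n\to(0,\infty)$ is a \emph{symbol of type $(N,m)$} if the functions $P_l(\sigma,\xi)=2^{-l_*\sigma}P(\sigma,\xi)$ satisfy
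\[
P_l\ge c>0,\qquad|\partial_\xi^\alpha P_l|+|\partial_\sigma\partial_\xi^\alpha P_l|\le C_\alpha2^{-l|\alpha|}\qquad\text{for }\xi\in\supp\phi_l,
\]
for all $l\ge N$ and all $\alpha$. We put $\bP u(x)=[P(s(x),D)u](x)$. Further, $X_{N,m}$ is the space of all $u\in\cS'$ with
\[
\|u\|_{N,m}=\big\|\big(2^{l_*s}u_{(l)}\big)_{l\ge N}\big\|<\infty .
\]
\end{dfn}

Up to equivalence of norms, $X_{N,\infty}=F$, and $X_{N,m}=F^0_{p(\cdot),2}=\Lp$ for $m<\infty$. In the rest of this section all constants may depend on $n,s,p$ and on $c,C_\alpha$, but not on $N$ or $m$.

\begin{thm}\label{thm:red}
There is $N_0$ with the following property. If $N\ge N_0$ and $P$ is of type $(N,m)$, then there is an isomorphism $T:X_{N,m}\to\Lp$ with $\|Tu\|\approx\|u\|_{N,m}$ and
\begin{equation}\label{eq:red}
\|\bP u-(I+\Pi_\delta^*)Tu\|\lesssim(\mu_N+N^{-1/2})\,\|u\|_{N,m},\qquad u\in\cS_c .
\end{equation}
If $m<\infty$, then also
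\begin{equation}\label{eq:tail}
\Big\|\sum_{l\ge m+2}\bP u_{(l)}\Big\|\lesssim\|u\|_{N,m},\qquad u\in\cS_c .
\end{equation}
\end{thm}

\begin{rem}
No Carleson condition is assumed here. For $u\in\cS_c$ the series $\Pi_\delta^*Tu$ converges absolutely in $\Lp$, see Lemma \ref{lem:dyadic}.
\end{rem}

\subsection{Proof of the reduction}

We first construct a lifting $W:X_{N,m}\to\Lp$ from a regularized order. Then we replace the frequency decomposition of $Wu$ by its martingale decomposition. Finally we analyze the resulting dyadic operator. Lemmas \ref{lem:lift}, \ref{lem:dyadic} and \ref{lem:model} together give Theorem \ref{thm:red}.

\subsubsection{Helpful lemmas}

Let $\vartheta\ge0$ be a smooth function with integral one and support in the unit ball. Put $\vartheta_t=2^{tn}\vartheta(2^t\cdot)$ and
\[
\tau_l=\sum_{k=l_*+1}^{2l_*}s*\vartheta_{k/4},\qquad a_l=2^{l_*s-\tau_l},\qquad l\ge N .
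\]
The function $\tau_l$ varies slowly in $x$, and $a_l$ varies slowly in $l$.

\begin{lem}\label{lem:reg}
We have $a_l\approx1$, $|a_{l+1}-a_l|\lesssim1/l$ and $|\nabla\tau_l|\lesssim2^{l/2}$. There is $L_0$ such that
\begin{equation}\label{eq:slow}
|2^{\tau_l(x)-\tau_l(y)}-1|+|s(x)-s(y)|\lesssim l^{-1}(1+2^l|x-y|)^{L_0}.
\end{equation}
Moreover,
\begin{equation}\label{eq:shift}
2^{l_*s}(\eta_{l,L}*|v|)\lesssim\cM(2^{l_*s}v)\quad(L>L_0+n),\qquad
\Big\|\sum_{l\ge N}\tilde\phi_l(D)v_l\Big\|_{N,m}\lesssim\|(2^{l_*s}v_l)\|,
\end{equation}
and $\cS_c$ is dense in $X_{N,m}$.
\end{lem}

\begin{proof}
The exponent $l_*s-\tau_l$ is the sum of the terms $s-s*\vartheta_{k/4}=O(1/k)$ over $l_*<k\le2l_*$. From $l$ to $l+1$ at most three terms change, and none changes if $l\ge m$. This gives the first two claims. The third follows from $|\nabla(s*\vartheta_{k/4})|\lesssim2^{k/4}$.

For $|x-y|\le2^{-3l/4}$, \eqref{eq:slow} follows from the gradient bound and from $s\in\Clog$. Otherwise its left side is at most $2^{Cl}$, while $1+2^l|x-y|\ge2^{l/4}$.

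Since $2^{l_*s}\approx2^{\tau_l}$, \eqref{eq:slow} implies the first part of \eqref{eq:shift}. The second part follows from the first and (F1), because $\phi_k\tilde\phi_l=0$ for $|k-l|>2$. It shows that $S_ku\to u$ in $X_{N,m}$. Approximating $S_ku$ in $\Lp$ by test functions and applying $S_{k+1}$ gives the density.
\end{proof}

We call $K$ a \emph{kernel of scale $l$} if $|K|\lesssim\eta_{l,L}$ for every $L$. For $v\in\Lp$ with spectrum in $\supp\phi_l$ we put
\[
R_l^\pm v(x)=a_l(x)^{\mp1}[P^{\pm1}(s(x),D)v](x)=2^{\pm\tau_l(x)}[P_l^{\pm1}(s(x),D)v](x),
\]
where $P^{-1}=1/P$. The next lemma allows us to freeze the variable $x$ in these operators.

\begin{lem}\label{lem:freeze}
For every $L$ we have $|R_l^\pm v|\lesssim2^{\pm l_*s}(\eta_{l,L}*|v|)$. If $K$ is a kernel of scale $l$, $x\in\R^n$ and $\sigma=s(x)$, then
\[
\big|(K*R_l^\pm v)(x)-a_l(x)^{\mp1}(K*P^{\pm1}(\sigma,D)v)(x)\big|\lesssim l^{-1}2^{\pm l_*\sigma}(\eta_{l,L}*|v|)(x).
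\]
\end{lem}

\begin{proof}
The bounds in Definition \ref{dfn:type} extend to $\supp\tilde\phi_l$, since $P_l/P_{l+1}$ equals $1$ or $2^\sigma$. Hence $\tilde\phi_lP_l^{\pm1}$ and $\tilde\phi_l\partial_\sigma P_l^{\pm1}$ are Fourier transforms of kernels of scale $l$, uniformly in $\sigma$. This gives the first estimate. The difference $R_l^\pm v(y)-a_l(x)^{\mp1}P^{\pm1}(\sigma,D)v(y)$ equals
\[
2^{\pm\tau_l(x)}\Big[\big(2^{\pm(\tau_l(y)-\tau_l(x))}-1\big)P_l^{\pm1}(s(y),D)v+\big(P_l^{\pm1}(s(y),D)-P_l^{\pm1}(\sigma,D)\big)v\Big](y).
\]
By \eqref{eq:slow} it is bounded by a multiple of $l^{-1}2^{\pm l_*\sigma}(1+2^l|x-y|)^{L_0}(\eta_{l,L}*|v|)(y)$. We integrate against $|K(x-y)|$ and use $\eta_{l,L}*\eta_{l,L}\lesssim\eta_{l,L}$ for $L>n$.
\end{proof}

\subsubsection{A lifting of variable order}

We define
\[
Wu=\sum_{l\ge N}\tilde\phi_l(D)R_l^+u_{(l)},\qquad W'h=\sum_{l\ge N}\tilde\phi_l(D)R_l^-h_{(l)} .
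\]

\begin{lem}\label{lem:lift}
The operators $W:X_{N,m}\to\Lp$ and $W':\Lp\to X_{N,m}$ are uniformly bounded, and $W'W-I$ and $WW'-I$ have norms $O(1/N)$. Hence for large $N$ the operator $W$ is an isomorphism with $\|Wu\|\approx\|u\|_{N,m}$.
\end{lem}

\begin{proof}
Boundedness follows from Lemma \ref{lem:freeze}, \eqref{eq:shift}, (F1) and (F2). Fix $x$ and let $\sigma=s(x)$. Let $K_{k,l}$ be the kernel of the multiplier $P_k^{-1}(\sigma,\cdot)\phi_k\tilde\phi_l$. Then
\[
R_k^-(Wu)_{(k)}(x)=a_k(x)2^{-k_*\sigma}\sum_{|l-k|\le2}(K_{k,l}*R_l^+u_{(l)})(x).
\]
By Lemma \ref{lem:freeze}, the contribution of the index $l$ is $(a_k/a_l)(x)\,\phi_k(D)u_{(l)}(x)$, up to an error of size $l^{-1}(\eta_{l,L}*|u_{(l)}|)(x)$. Since $a_k/a_l=1+O(1/k)$, we get
\[
|R_k^-(Wu)_{(k)}-u_{(k)}|\lesssim k^{-1}\sum_{|l-k|\le2}\eta_{l,L}*|u_{(l)}| .
\]
Now $u=\sum_k\tilde\phi_k(D)u_{(k)}$, so \eqref{eq:shift} and (F1) give $\|W'Wu-u\|_{N,m}\lesssim N^{-1}\|u\|_{N,m}$. Exchanging the signs gives the same pointwise bound for $R_k^+(W'h)_{(k)}-h_{(k)}$, with $h$ in place of $u$. The estimate for $WW'-I$ then follows from (F1) and (F2).
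\end{proof}

\subsubsection{From frequencies to dyadic cubes}

Until the end of Section \ref{sec:reduction} the symbol $d_N$ stands for $E_N$, and $E_j^-=E_{\max(j-1,N)}$. We put
\[
Vh=\sum_{j\ge N}(E_j^-a_j)\,d_jh,\qquad Hg=\sum_{j\ge N}e_j\,d_jg,\qquad e_j=\frac{2^{j_*s}}{E_j^-(2^{j_*s})} .
\]
By (F2) and $a_j\approx1$, the martingale transform $V$ and its inverse are uniformly bounded on $\Lp$. The isomorphism of Theorem \ref{thm:red} is $T=VW$.

\begin{lem}\label{lem:dyadic}
Let $u\in\cS_c$. Then $\sum_j\|d_jTu\|<\infty$, estimate \eqref{eq:tail} holds, and
\[
\|\bP u-HTu\|\lesssim N^{-1/2}\|u\|_{N,m}.
\]
\end{lem}

\begin{proof}
\emph{Step 1.} Fix $1<r<\min(2,p^-)$. We claim that
\begin{equation}\label{eq:orth}
|d_j\tilde\phi_l(D)v|\lesssim2^{-|j-l|/r'}\cM_rv,\qquad j,l\ge N .
\end{equation}
For $|j-l|\le2$ this is clear. For $j>l+2$ it follows from $|\nabla\tilde\phi_l(D)v|\lesssim2^l\eta_{l,L}*|v|$. For $j<l-2$ the kernel $K$ of $\tilde\phi_l(D)$ has mean zero, so that
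\[
|K*\chi_Q(y)|\lesssim(1+2^l\operatorname{dist}(y,\partial Q))^{-L}.
\]
Let $x\in Q\in\cD_j\cup\cD_{j-1}$. In $\av{K*v}Q=|Q|^{-1}\int v\,(K*\chi_Q)$, the set $3Q$ contributes at most $C2^{(j-l)/r'}\cM_rv(x)$ by H\"older's inequality. Its complement contributes at most $C2^{(j-l)L}\cM v(x)$. This proves \eqref{eq:orth}.

\emph{Step 2.} Put $g_l=R_l^+u_{(l)}$, $G_l=\tilde\phi_l(D)g_l$ and $U_l=\cM(2^{l_*s}u_{(l)})$. Only finitely many of these functions are non-zero, and
\[
\bP u=\sum_la_lg_l,\qquad h:=Wu=\sum_lG_l .
\]
By \eqref{eq:orth}, $\sum_j\|d_jh\|<\infty$, which gives the first claim. Lemma \ref{lem:freeze} gives $|g_l|\lesssim U_l$ and $|g_l-G_l|\lesssim U_l/l$. By the Cauchy--Schwarz inequality and (F1),
\begin{equation}\label{eq:error}
\Big\|\sum_{l\ge N}l^{-1}\cM_rU_l\Big\|\lesssim N^{-1/2}\|u\|_{N,m}.
\end{equation}
The sum in \eqref{eq:tail} equals $a_m\sum_{l\ge m+2}g_l$. We replace $g_l$ by $G_l$ with the help of \eqref{eq:error} and use (F2). This proves \eqref{eq:tail}.

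\emph{Step 3.} We have
\[
\bP u-\sum_ja_jd_jh=\sum_la_l(g_l-G_l)+\sum_{l,j}(a_l-a_j)\,d_jG_l .
\]
Lemma \ref{lem:reg} gives $|a_l-a_j|\lesssim|l-j|/\min(l,j)\le(1+|l-j|)^2/l$. By \eqref{eq:orth}, the right side is therefore bounded by a multiple of the sum in \eqref{eq:error}. Finally, $\tau_j$ oscillates by $O(2^{-j/2})$ on the cubes of $\cD_{j-1}$. Hence $|a_j-e_jE_j^-a_j|\lesssim2^{-j/2}$ and $\|\sum_ja_jd_jh-HVh\|\lesssim2^{-N/2}\|h\|$.
\end{proof}

\subsubsection{The dyadic operator}

\begin{lem}\label{lem:model}
If $g\in\Lp$ and $\sum_j\|d_jg\|<\infty$, then $\|Hg-g-\Pi_\delta^*g\|\lesssim\mu_N\|g\|$.
\end{lem}

\begin{proof}
By approximation we may assume that $g$ has compact support and finitely many non-zero differences $d_jg$. By extrapolation it suffices to prove the estimate in $L_2(w)$, $w\in A_2$, whose norm we denote by $\|\cdot\|_w$.

For $j>N$ let $\beta_j=E_je_j-1$. Then $\beta_j=\delta_j$ for $j\le m$, and
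\begin{align*}
Hg-g-\Pi_\delta^*g={}&(e_N-1)E_Ng+\sum_{j>N}d_j(\beta_jd_jg)\\
&+\sum_{j>m}E_{j-1}(\beta_jd_jg)+\sum_{j>N}(e_j-E_je_j)\,d_jg .
\end{align*}

\emph{Step 1. The first three terms.} On a cube $R$ over which $E_j^-$ averages, $e_j=e^z/\av{e^z}R$ with the uniformly bounded function $z=(j_*\ln2)(s-\av sR)$. So the mean oscillation of $e_j$ on $R$ and on its dyadic subcubes is $O(\mu_N)$.

The first term is the paraproduct with symbol $(d_je_N)_{j>N}$, applied to $E_Ng$. It is estimated by \eqref{eq:JN} and (F3). For the second term we use $|\beta_j|\lesssim\mu_N$ and (F2). For $j>m$ we have $|\beta_j|\approx|d_jb|$ with $b=2^{m(s-E_ms)}$. Hence $[\beta]_m\lesssim\mu_N$ by \eqref{eq:JN}, and (F3) estimates the third term.

\emph{Step 2. The last term.} For $i\ge0$ let
\[
N_i=2^iN,\qquad J_i=\{j:N_i<j\le N_{i+1}\},\qquad z_i=N_i(s-E_{N_i}s),\qquad g^i=\sum_{j\in J_i}d_jg .
\]
Then $|z_i|\le C_0$. For $j\in J_i$ we have $e_j=e^{\theta_jz_i}/E_{j-1}e^{\theta_jz_i}$ with $\theta_j=(j_*\ln2)/N_i\in(0,2)$. Put
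\[
G_{i,k}=\sum_{j\in J_i}\frac{\theta_j^k}{E_{j-1}e^{\theta_jz_i}}\,d_jg,\qquad\text{so that}\qquad\|G_{i,k}\|_w\lesssim2^k\|g^i\|_w
\]
by (F2). Expanding the exponential in the numerator of $e_j$, we write the last term as
\[
\sum_{i\ge0}\sum_{k\ge1}\frac1{k!}\sum_{j\in J_i}(z_i^k-E_jz_i^k)\,d_jG_{i,k}
=\sum_{l\ge0}\ \sum_{i\le l}\sum_{k\ge1}\frac1{k!}\sum_{\nu\in J_l}d_\nu(z_i^k)\,E_{\nu-1}G_{i,k}.
\]
The innermost sum on the right is a paraproduct. On dyadic cubes of side at most $2^{-N_l}$, the mean oscillation of $z_i^k$ is at most $2kC_0^{k-1}2^{i-l}\mu_N$. By (F3), the summand with index $l$ has norm at most $C\mu_N\sum_{i\le l}2^{i-l}\|g^i\|_w$. Its martingale differences vanish outside $J_l$. So (F2) bounds the square of the norm of the last term by
\[
C\mu_N^2\sum_l\Big(\sum_{i\le l}2^{i-l}\|g^i\|_w\Big)^2\lesssim\mu_N^2\sum_i\|g^i\|_w^2\lesssim\mu_N^2\|g\|_w^2 .\qedhere
\]
\end{proof}

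\section{Hypersingular integrals of differences}\label{sec:hyper}

We now turn to \eqref{eq:question} and assume $s^->0$. After the notation and the statements, Section \ref{sec:dyadic} solves the corresponding problem for $I+\Pi^*$. The main theorems are proved in Section \ref{sec:proofs} and their corollaries in Section \ref{sec:examples}. Two technical lemmas are postponed to Section \ref{sec:lemmas}.

\subsection{Notation}

Let $A=(-\Delta)^{s(x)/2}$ and $B_\Lambda=(\Lambda^2-\Delta)^{s(x)/2}$, $\Lambda>0$, be the operators on $\cS$ with the symbols $|\xi|^{s(x)}$ and $(\Lambda^2+|\xi|^2)^{s(x)/2}$. Fix $M\in\N$ with $2M>s^+$, and let $\Delta_h^{2M}$ be the $2M$-th power of $\Delta_hf=f(\cdot+h)-f$. The truncated hypersingular integrals of $f\in\Lp$ are
\[
A_mf(x)=(-1)^Mc(s(x))\int_{\R^n}\Delta_h^{2M}f(x-Mh)\,\frac{1-\varphi_0(2^mh)}{|h|^{n+s(x)}}\,dh,\qquad m\in\N,
\]
where $1/c(\sigma)=\int(2\sin(h_1/2))^{2M}|h|^{-n-\sigma}dh$. For $f\in\cS$ the same integral without the cut-off equals $Af$.

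\begin{dfn}\label{dfn:crit}
For a difference sequence $\beta$ let $Z_{k,m}=\prod_{k<j\le m}(1-\beta_j)$. For $x\in\Rc$, the \emph{critical exponent} $p_\beta(x)$ is the infimum of all $r>1$ for which $x$ has a neighbourhood $\Omega$ with
\begin{equation}\label{eq:RH}
\sup\big\{\av{|Z_{k,m}|^{r'}}Q:\ 0\le k<m<\infty,\ Q\in\cD_k,\ Q\subset\Omega\big\}<\infty .
\end{equation}
We put $p_s=p_\gamma$, where $\gamma_j=(j\ln2)\,d_js$.
\end{dfn}

The function $p_\beta$ is upper semicontinuous. Since the $\beta_j$ are bounded, it is enough to check \eqref{eq:RH} for large $k$. We write $p>p_\beta$ if $p(x)>p_\beta(x)$ for every $x\in\Rc$.

\subsection{Main theorems}

\begin{thm}\label{thm:bound}
Let $s\in\Clog$ with $s^->0$. The inequality
\[
\|Af\|\lesssim\|f|\Fs\|,\qquad f\in\cS,
\]
holds if and only if $[\delta]_0<\infty$. Condition \eqref{eq:C} is sufficient for it, and under \eqref{eq:V} also necessary.
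\end{thm}

\begin{thm}\label{thm:main}
Let $s\in\Clog$ satisfy $s^->0$ and \eqref{eq:V}. The following are equivalent.
\begin{itemize}
\item[(a)] $\|f|\Fs\|\approx\|f\|+\|Af\|$ for all $f\in\cS$.
\item[(b)] $\Fs=\{f\in\Lp:(A_mf)_m\text{ converges in }\Lp\}$, and $\|f\|+\|\lim_mA_mf\|$ is an equivalent norm on this space.
\item[(c)] For all large $\Lambda$, the operator $B_\Lambda$ extends to an isomorphism of $\Fs$ onto $\Lp$.
\item[(d)] Condition \eqref{eq:C} holds and $p(x)>p_s(x)$ for every $x\in\R^n\cup\{\infty\}$.
\end{itemize}
If \eqref{eq:C} holds, then $p_s$ is bounded, so that (a)--(c) hold whenever $p^-$ is large enough.
\end{thm}

\begin{cor}\label{cor:modulus}
Let $\omega\not\equiv0$ be continuous, non-decreasing and concave on $[0,\infty)$, with $\omega(0)=0$.
\begin{itemize}
\item[(i)] Suppose that \eqref{eq:D} holds. Then (a)--(c) hold for every $p$ and every bounded $s$ with $s^->0$ and $|s(x)-s(y)|\le\omega(|x-y|)$.
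\item[(ii)] Suppose that \eqref{eq:D} fails. Then arbitrarily near to any positive constant there is $s\in\Clog$ with $|s(x)-s(y)|\le\omega(|x-y|)$ such that $A:\Fs\to\Lp$ is unbounded for every $p$.
\end{itemize}
\end{cor}

\begin{cor}\label{cor:critical}
For every $r\in(1,\infty)$ there is $s\in\Clog$ with $s^->0$, \eqref{eq:V} and \eqref{eq:C} such that, for constant $p\in(1,\infty)$, statements (a)--(c) hold if and only if $p>r$.
\end{cor}

\begin{rem}
\begin{itemize}
\item[(i)] The modulus $(\log\frac1r)^{-1}(\log\log\frac1r)^{-b}$ satisfies \eqref{eq:D} exactly for $b>1/2$. Dini's condition needs $b>1$, and $\log$-H\"older continuity needs $b\ge0$.
\item[(ii)] By \cite{KV}, ball means of differences characterize $\Fs$ for all the orders in both corollaries. The obstructions therefore belong to the operator and not to the space.
\item[(iii)] The proof of (d)$\Rightarrow$(c) does not use $s^->0$. It gives a lifting property for orders of any sign.
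\end{itemize}
\end{rem}

\subsection{Dyadic version of Theorem \ref{thm:main}}\label{sec:dyadic}

The next proposition is modelled on \cite{Pe}. Its first step is a martingale form of Gehring's argument \cite{Ge}. Its third step is an energy estimate of the kind used for backward stochastic equations, cf.\ \cite{DT}.

\begin{prop}\label{prop:dyadic}
Let $\beta$ be a difference sequence with $[\beta]_0<\infty$ and $\|\beta_j\|_\infty\to0$.
\begin{itemize}
\item[(i)] The function $p_\beta$ is bounded.
\item[(ii)] If $p>p_\beta$, then there is $N_1$ such that $I+\Pi_\beta^*$ is invertible on $\Lp$ for all $N_1\le N<m\le\infty$, with uniformly bounded inverse.
\item[(iii)] Let $m=\infty$. Suppose that for some $N$ and some $k_0\ge N$
\begin{equation}\label{eq:lower}
\|g\|\lesssim\|(I+\Pi_\beta^*)g\|+\|E_{k_0}g\|,\qquad g\in\Lp .
\end{equation}
Then $p>p_\beta$.
\item[(iv)] If $\tilde\beta$ is a difference sequence with $[\beta-\tilde\beta]_N\to0$, then $p>p_\beta$ if and only if $p>p_{\tilde\beta}$.
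\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1. Reverse H\"older inequalities.} Let $k_1$ be any integer with $|\beta_j|\le1/2$ for $j>k_1$. For an open set $\Omega$, let $K_q$ be the supremum of $\av{Z_{k,m}^q}Q$ over $k_1\le k\le m<\infty$ and $Q\in\cD_k$, $Q\subset\Omega$. On such a cube, $Z_j=Z_{k,j}$, $k\le j\le m$, is a positive martingale with $Z_k=1$ and $Z_j\le2Z_{j-1}$. For $a\in\N$ let $\zeta_a$ be the first $j\le m$ with $Z_j>2^a$, and $\zeta_a=\infty$ if there is none. Put
\[
\theta_a=\av{Z_{\zeta_a}^q\chi_{\{\zeta_a\le m\}}}Q .
\]
Suppose that there are $a_0$ and $\theta<1$ such that, for every $Q$ and $m$, some $a\le a_0$ has $\theta_a\le\theta$. Let $K$ be the supremum defining $K_{q+\varepsilon}$, taken with $m$ fixed; it is finite. Splitting $Q$ at the time $\zeta_a$ gives
\[
K\le2^{a_0(q+\varepsilon)}+\theta\,2^{(a_0+1)\varepsilon}K .
\]
Hence $K_{q+\varepsilon}<\infty$ for some $\varepsilon=\varepsilon(a_0,\theta)>0$. We use this twice.

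First let $q>1$ and $K_q<\infty$. Doob's inequality gives $\sum_a\theta_a\lesssim\av{\sup_jZ_j^q}Q\lesssim K_q$. So we may take $\theta=1/2$ and $a_0\lesssim K_q$. Thus $K_{q+\varepsilon}<\infty$, where $\varepsilon$ depends only on a bound for $K_q$ and on a compact subset of $(1,\infty)$ containing $q$.

Next let $q=a=1$ and $\Omega=\R^n$. Put $\tilde Z=Z_{\min(\zeta_1,m)}\le4$. From $\ln(1-t)\ge-t-t^2$ for $|t|\le1/2$ we get $\av{\ln(4/\tilde Z)}Q\le b:=\ln4+[\beta]_0^2$. So $\tilde Z\ge e^{-4b}$ on three quarters of $Q$. Since $\av{\tilde Z}Q=1$, we have $\zeta_1=\infty$ on at least half of $Q$. Hence $\theta_1\le1-e^{-4b}/4$. This proves (i).

\emph{Step 2. A formula for the solution.} Let $m<\infty$. The operator $\Pi_\beta^*$ has $(m-1)$-measurable values. It maps $k$-measurable functions to $(k-1)$-measurable ones and annihilates $N$-measurable ones. So it is nilpotent, and $I+\Pi_\beta^*$ is invertible on $\Lp$ and on its subspace of $m$-measurable functions. For $f=(I+\Pi_\beta^*)g$ and $N\le k\le m$ put
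\[
Y_k=E_kg+\sum_{N<j\le k}E_{j-1}(\beta_jd_jg),\qquad y_j=Y_j-Y_{j-1}.
\]
Then $Y_N=E_Ng$, $Y_m=E_mf$, and
\begin{equation}\label{eq:Y}
E_{j-1}y_j=E_{j-1}(\beta_jy_j),\qquad f-g=\sum_{N<j\le m}E_{j-1}(\beta_jy_j).
\end{equation}
The first identity says that $Y_{j-1}=E_{j-1}((1-\beta_j)Y_j)$. Therefore
\begin{equation}\label{eq:Yk}
Y_k=E_k(Z_{k,m}f).
\end{equation}

\emph{Step 3. Proof of (ii).} By compactness, $\Rc$ is covered by finitely many open sets $\Omega$, on each of which \eqref{eq:RH} holds with some exponent $r_0<\inf_\Omega p$ in place of $r$. For large $N_1$ every cube of $\cD_{N_1}$ lies in one of these sets. The operator $\Pi_\beta^*$ commutes with multiplication by $N_1$-measurable functions. We may therefore assume that $f$ and $g$ are real and supported in a union of cubes of $\cD_{N_1}$ inside one $\Omega$. Replacing $p$ by $\max(p,\inf_\Omega p)$ does not change their norms. So we may also fix $r$ with $r_0<r<p^-$.

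Let $m<\infty$. We claim that
\begin{equation}\label{eq:energy}
\Av{\sum_{k<j\le m}|\beta_jy_j|}Q\lesssim\av{|f|^r}Q^{1/r},\qquad Q\in\cD_k,\ N\le k<m .
\end{equation}
If $f=0$ on $Q$, both sides vanish by \eqref{eq:Yk}. Otherwise $Q\subset\Omega$, and we normalize $\av{|f|^r}Q=1$. Put $v_j=(1+Y_j^2)^{1/2}$ and $t_j=|y_j|/v_{j-1}$. By \eqref{eq:Yk} and H\"older's inequality, $|Y_j|\lesssim(E_j|f|^{r_0})^{1/r_0}$. So Doob's inequality gives
\begin{equation}\label{eq:Doob}
\Av{\sup_{k\le j\le m}v_j^r}Q\lesssim1 .
\end{equation}
The function $\Phi(y)=(1+y^2)^{r/2}$ satisfies $\Phi''(y)\gtrsim(1+y^2)^{r/2-1}$. Taylor's formula for $t_j\le1/2$, and convexity for $t_j>1/2$, give
\[
\Phi(Y_j)-\Phi(Y_{j-1})-\Phi'(Y_{j-1})y_j\ge c_rv_{j-1}^r\min(t_j,t_j^2).
\]
Let $\Sigma=\av{\sum_{k<j\le m}v_{j-1}^r|\beta_j|t_j}Q$, a finite number. We sum over $j$, average over $Q$, and use \eqref{eq:Y} and $|\Phi'(Y_{j-1})|\le rv_{j-1}^{r-1}$. This yields
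\[
c_r\Av{\sum_{k<j\le m}v_{j-1}^r\min(t_j,t_j^2)}Q\le\av{v_m^r}Q+r\Sigma .
\]
Let $\varepsilon=c_r/(2r)$, and take $N_1$ so large that $|\beta_j|\le\varepsilon$ for $j>N_1$. Then
\[
|\beta_j|t_j\le\varepsilon\min(t_j,t_j^2)+\beta_j^2/\varepsilon .
\]
With \eqref{eq:embed} and \eqref{eq:Doob} we obtain $\Sigma\le\Sigma/2+C$. Since $v_{j-1}\ge1$, this proves \eqref{eq:energy}.

The terms with $j\le k$ in the formula \eqref{eq:Y} for $f-g$ are constant on $Q\in\cD_k$. So \eqref{eq:energy} bounds the mean oscillation of $f-g$ on all dyadic cubes of side at most $2^{-N}$. On larger cubes we average the case $k=N$. Thus $\cM^\#(f-g)\lesssim\cM_rf$, and (F4) and (F1) give $\|g\|\lesssim\|f\|$.

On $m$-measurable functions, the operators $\Pi_\beta^*$ with the upper limits $m$ and $\infty$ agree. As $m$ varies, these functions are dense in $\Lp$. So for the upper limit $\infty$ the operator $I+\Pi_\beta^*$ has the same lower bound and has dense range. This proves (ii).

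\emph{Step 4. Proof of (iii).} The terms of $\Pi_\beta^*g$ with $j\le k_0$ depend only on $E_{k_0}g$. Hence \eqref{eq:lower} persists if $N$ and $k_0$ are both replaced by any integer $\ge k_0$. We may thus assume that $k_0=N$ and that $|\beta_j|\le\varepsilon\le1/2$ for $j>N$, where $\lambda:=(1+\varepsilon)2^{-n/(p^-)'}<1$.

Let $Q\in\cD_k$ with $N\le k<m<\infty$, and let $f$ be $m$-measurable and supported in $Q$. Take the $m$-measurable solution $g$ of Step 2. By \eqref{eq:Yk}, $Y_k=y\chi_Q$ with $y=\av{Z_{k,m}f}Q$. Moreover, $Y_N=E_N(Z_{N,k}Y_k)$ is supported in one cube of $\cD_N$, and $|Y_N|\le((1+\varepsilon)2^{-n})^{k-N}|y|$. By \eqref{eq:chi}, $\|Y_N\|\le C_N\lambda^k\|Y_k\|$. On the other hand, (F3) and \eqref{eq:lower} give
\[
\|Y_k\|\lesssim\|g\|\lesssim\|f\|+\|Y_N\| .
\]
Hence there is $k_1$ such that $|y|\,\|\chi_Q\|\lesssim\|f\|$ for $k\ge k_1$.

Now let $\Omega$ be an open neighbourhood of $x\in\Rc$, let $t=\sup_\Omega p$, and let $Q\subset\Omega$. If $\av{|f|^t}Q=1$, then \eqref{eq:chi} and $|f|^{p(\cdot)}\le1+|f|^t$ give $\|f\|\lesssim\|\chi_Q\|$. By homogeneity,
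\[
|\av{Z_{k,m}f}Q|\lesssim\av{|f|^t}Q^{1/t}.
\]
The choice $f=Z_{k,m}^{t'-1}\chi_Q$ shows that $K_{t'}\le C$, with $C$ independent of $\Omega$. By Step 1, $K_{t'+\varepsilon_1}<\infty$ with $\varepsilon_1>0$ independent of $\Omega$. Shrinking $\Omega$, we get $p_\beta(x)\le(p(x)'+\varepsilon_1)'<p(x)$.

\emph{Step 5. Proof of (iv).} The sequence $\tilde\beta$ satisfies the hypotheses too, because $\|\beta_j-\tilde\beta_j\|_\infty\lesssim[\beta-\tilde\beta]_{j-1}$. If $p>p_\beta$, then (ii) and (F3) show that $I+\Pi^*_{\tilde\beta}$ is invertible for $m=\infty$ and large $N$. So $p>p_{\tilde\beta}$ by (iii). The converse is symmetric.
\end{proof}

\subsection{Proof of Theorems \ref{thm:bound} and \ref{thm:main}}\label{sec:proofs}

We apply Theorem \ref{thm:red} to the three operators
\begin{align*}
\bP_1&=2^{Ns}S_N+A(S_m-S_N)+2^{ms}(I-S_m),&&N<m\le\infty,\\
\bP_2&=2^{Ns}S_N+A_m(I-S_N),&&N<m<\infty,\\
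\bP_3&=B_\Lambda,&&2^N\le\Lambda<2^{N+1},\ m=\infty .
\end{align*}
For $m=\infty$ we read $S_m=I$ and omit the last term of $\bP_1$. By Lemma \ref{lem:symbols} below, their symbols are of type $(N,m)$ with constants independent of $N$ and $m$. Note that $\|u\|\lesssim\|u\|_{N,m}$ by (F2), since $s>0$.

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Fix $N=N_0$. If $[\delta]_0<\infty$, then \eqref{eq:red} and (F3) give $\|\bP_1u\|\lesssim\|u|F\|$ for $m=\infty$ and $u\in\cS_c$. The operator $A-\bP_1=(A-2^{Ns})S_N$ is bounded on $\Lp$ by Lemma \ref{lem:symbols}. So $\|Au\|\lesssim\|u|F\|$ on $\cS_c$. For $f\in\cS$ we apply this to $S_kf$ and use Fatou's lemma.

Conversely, let $A$ be bounded, and let $m<\infty$ and $u\in\cS_c$. By \eqref{eq:shift} and (F1),
\[
\|A(S_m-S_N)u\|\lesssim\|(S_m-S_N)u|F\|\lesssim\|u\|_{N,m}.
\]
Further,
\[
2^{ms}(I-S_m)u=2^{ms}u_{(m+1)}+\sum_{l\ge m+2}\bP_1u_{(l)},
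\]
which is estimated by \eqref{eq:tail}. So $\|\bP_1u\|\lesssim\|u\|_{N,m}$ uniformly in $m$. For finite $m$ the operator $\Pi_\delta^*$ is continuous, and $T\cS_c$ is dense in $\Lp$. Hence \eqref{eq:red} shows that $\Pi_\delta^*$ is bounded on $\Lp$ uniformly in $m$. By duality the same holds for $\Pi_\delta$ on $L_{p'(\cdot)}$.

Let $b=\sum_{N<j\le m}\delta_j$ and $Q\in\cD_k$, $k\ge N$. Then $\Pi_\delta\chi_Q-b$ is constant on $Q$. By H\"older's inequality and \eqref{eq:chi},
\[
\av{|b-\av bQ|}Q\le2\av{|\Pi_\delta\chi_Q|}Q\lesssim|Q|^{-1}\|\chi_Q|L_{p'(\cdot)}\|\,\|\chi_Q\|\lesssim1 .
\]
We use \eqref{eq:JN} and let $m\to\infty$ to get $[\delta]_N<\infty$. The statements about \eqref{eq:C} follow from Lemma \ref{lem:linear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that \eqref{eq:C} holds. By Lemma \ref{lem:linear}, $[\gamma]_0<\infty$ and $[\delta-\gamma]_N\to0$. So Proposition \ref{prop:dyadic} applies to $\gamma$, and $p_s$ is bounded. By \eqref{eq:red} and (F3) there are numbers $\varepsilon_N\to0$, independent of $m$, such that each of the three operators satisfies
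\begin{equation}\label{eq:red2}
\|\bP u-(I+\Pi_\gamma^*)Tu\|\le\varepsilon_N\|u\|_{N,m},\qquad u\in\cS_c .
\end{equation}

\emph{Part I. (d) implies (b) and (c).} By \eqref{eq:red2}, Proposition \ref{prop:dyadic}(ii) and a Neumann series, for large $N$ each $\bP$ extends to an isomorphism of $X_{N,m}$ onto $\Lp$. Moreover $\|\bP u\|\approx\|u\|_{N,m}$ uniformly in $m$. For $\bP_3$ this gives (c).

Now fix one such $N$. By Lemma \ref{lem:symbols}, $\bP_2$ is bounded on $\Lp$, so it coincides with its extension. Also $\bP_2-A_m$ is bounded on $\Lp$ uniformly in $m$. Hence, uniformly in $m>N$,
\[
\|f\|+\|A_mf\|\approx\|f\|_{N,m}\qquad\text{for all }f\in\Lp .
\]
As $m\to\infty$, the right side increases to $\|f\|_{N,\infty}\approx\|f|F\|$, whether this is finite or not. So $f\in F$ if and only if $(A_mf)_m$ is bounded in $\Lp$, and the operators $A_m:F\to\Lp$ are uniformly bounded. They converge on the dense subspace $\cS_c$, and hence on $F$. This gives (b).

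\emph{Part II. Each of (b) and (c) implies (a).} For (b) we use $A_mf\to Af$ for $f\in\cS$. For (c) we use Lemma \ref{lem:symbols}(iii).

\emph{Part III. (a) implies (d).} Condition \eqref{eq:C} holds by Theorem \ref{thm:bound}. We work with $\bP_1$ and $m=\infty$, and all constants are independent of $N$.

Let $u\in\cS_c$ and $v=u-S_Nu$. By (F2), $\|v\|\lesssim2^{-Ns^-}\|v|F\|$. For large $N$, (a) therefore gives $\|v|F\|\lesssim\|Av\|$. We have $Av=\bP_1u-2^{Ns}u_{(N)}$, and $u_{(l)}=\varphi_l(D)v$ for $l\ge N+2$. Hence
\[
\|u\|_{N,\infty}\lesssim\|\bP_1u\|+\ell(u),\qquad\ell(u)=\|2^{Ns}u_{(N)}\|+\|2^{(N+1)s}u_{(N+1)}\| .
\]
Let $h=Wu$ and $g=Vh=Tu$. By Lemma \ref{lem:lift} and the definition of $W'$,
\[
\ell(u)\lesssim\ell(W'h)+N^{-1}\|g\|\lesssim\sum_{l=N}^{N+3}\|h_{(l)}\|+N^{-1}\|g\| .
\]
For $k\ge l$, the smoothness of the kernel of $\phi_l(D)$ gives $|(h-E_kh)_{(l)}|\lesssim2^{l-k}\cM h$. Also $\|E_kh\|\approx\|E_kg\|$, since $V$ commutes with $E_k$. Together with \eqref{eq:red2} we get, for $k\ge N+3$,
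\[
\|g\|\lesssim\|(I+\Pi_\gamma^*)g\|+\|E_kg\|+(\varepsilon_N+N^{-1}+2^{N-k})\|g\| .
\]
For large $N$ and $k=2N$ the last term is absorbed. Since $T\cS_c$ is dense, \eqref{eq:lower} holds for $\beta=\gamma$. Proposition \ref{prop:dyadic}(iii) gives $p>p_s$.
\end{proof}

\subsection{Moduli of continuity and examples}\label{sec:examples}

Let $\nu_i=4^i$ and fix $\sigma>0$. Both examples below satisfy
\begin{equation}\label{eq:lac}
|s(x)-s(y)|\lesssim\sum_i\frac{\kappa_i}{\nu_i}\min\big(1,2^{2\nu_i}|x-y|\big)\qquad\text{with }\kappa_i\to0 .
\end{equation}
For $|x-y|=2^{-t}$, the terms with $\nu_i\le t/4$ contribute $O(2^{-t/2})$ and the others $o(1/t)$. So \eqref{eq:lac} implies $s\in\Clog$ and \eqref{eq:V}.

\begin{proof}[Proof of Corollary \ref{cor:modulus}]
(i) The integral in \eqref{eq:D} over $[r,\sqrt r]$ dominates a multiple of $\omega(r)^2\log^2(1/r)$. Hence $\omega(r)=o(1/\log(1/r))$, so $s\in\Clog$ and \eqref{eq:V} holds. Identity \eqref{eq:Abel} below and \eqref{eq:D} give $[\gamma]_N\to0$. So \eqref{eq:C} holds, and Proposition \ref{prop:dyadic}(iv) with $\tilde\beta=0$ gives $p>p_s$ for every $p$.

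(ii) Let $\lambda_i=2^{\nu_i}$ and $\omega_i=\omega(1/\lambda_i)$, $i\ge1$. Since \eqref{eq:D} fails, $(\nu_i\omega_i)\notin\ell_2$. We have
\[
\nu_i\omega_i=\sum_{l\ge i}4^{i-l}\nu_l(\omega_l-\omega_{l+1}),
\]
so by Young's inequality $(\nu_i(\omega_i-\omega_{i+1}))\notin\ell_2$. Choose $0\le\kappa_i\le\min(1,\nu_i(\omega_i-\omega_{i+1}))$ with $\kappa_i\to0$ and $\sum\kappa_i^2=\infty$. We replace all $\kappa_i<2^{-i}$ by zero, which keeps these properties. Put
\[
s(x)=\sigma+c\sum_i\frac{\kappa_i}{\nu_i}\cos(2\pi\lambda_ix_1).
\]
Then \eqref{eq:lac} holds.

Let $r=|x-y|$. The terms with $\lambda_ir\ge1$ contribute at most $2c\,\omega(r)$ to $|s(x)-s(y)|$, by telescoping. Each non-zero number $\lambda_i\kappa_i/\nu_i$ is at least twice the previous non-zero one. So the other terms contribute at most $4\pi c\,r\lambda_i\omega_i$ for some $i$ with $\lambda_ir<1$. By concavity this is at most $4\pi c\,\omega(r)$. For small $c$, the order $s$ has the modulus $\omega$ and is near to $\sigma$.

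By Parseval's identity,
\[
\int_{[0,1]^n}|s(x+h)-s(x)|^2dx=2c^2\sum_i\frac{\kappa_i^2}{\nu_i^2}\sin^2(\pi\lambda_ih_1).
\]
Moreover $\int_{|h|\le1/4}\sin^2(\pi\lambda_ih_1)|h|^{-n}\log(1/|h|)\,dh\gtrsim\nu_i^2$. Since $\sum\kappa_i^2=\infty$, condition \eqref{eq:C} fails, and Theorem \ref{thm:bound} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:critical}]
\emph{Step 1. A randomly stopped walk.} For $i\ge i_0$ let
\[
\pi_i=2^{-\lceil\log_2i\rceil},\qquad\kappa_i^2=\frac{2\pi_i}{r'(r'-1)},
\]
with $i_0\ge2$ so large that $\kappa_i\le1/2$. Let $\Omega_{i_0}=\R^n$. We obtain $\Omega_{i+1}$ from $\Omega_i$ as follows: in every cube of $\cD_{\nu_i}$ inside $\Omega_i$, delete the proportion $\pi_i$ of its subcubes from $\cD_{\nu_{i+1}-1}$. Define a difference sequence by
\[
\beta_{\nu_i}(x)=\kappa_i\chi_{\Omega_i}(x)(-1)^{\lfloor2^{\nu_i}x_1\rfloor},
\]
and $\beta_j=0$ for all other $j$. Since $\sum_{l\ge i}\pi_l\prod_{i\le k<l}(1-\pi_k)\le1$, we have $[\beta]_0<\infty$.

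Fix $q>1$ and $I>i_0$. For $i\le I$, let $f_i$ be the mean of $Z_{\nu_i-1,\nu_I}^q$ over a cube of $\cD_{\nu_i-1}$ inside $\Omega_i$. On the other cubes the mean is one. Then $f_I=b_I$ and $f_i=b_i(\pi_i+(1-\pi_i)f_{i+1})$, where
\[
b_i=\frac{(1+\kappa_i)^q+(1-\kappa_i)^q}2=1+\Big(\frac{q(q-1)}{r'(r'-1)}+o(1)\Big)\pi_i .
\]
If $q<r'$, then $f_i\le2\pi_i+(1-c\pi_i)f_{i+1}$ for large $i$, so the $f_i$ are bounded uniformly in $I$. If $q>r'$, then $f_i\ge(1+c\pi_i)f_{i+1}$ for large $i$, so they are unbounded, because $\sum\pi_i=\infty$. By compactness of $\Rc$, it follows that $\max p_\beta=r$.

\emph{Step 2. The order.} Let $h_i=\beta_{\nu_i}/(\nu_i\ln2)$ and
\[
s=\sigma+\sum_{i\ge i_0}h_i*\vartheta_{2\nu_i}.
\]
Then \eqref{eq:lac} holds, and $s^->0$ if $i_0$ is large. With $g_i=h_i*\vartheta_{2\nu_i}-h_i$ we have
\[
\gamma_j-\beta_j=\sum_i(j\ln2)\,d_jg_i .
\]
Here $|g_i|\lesssim\kappa_i/\nu_i$, and the support of $g_i$ fills a proportion $O(2^{-\nu_i})$ of every cube of $\cD_{\nu_i}$. For $j>3\nu_i$ we have $|d_jg_i|\lesssim2^{2\nu_i-j}\le2^{-j/3}$. For $j\le3\nu_i$ we use orthogonality. For $Q\in\cD_k$ this gives
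\[
\Av{\sum_{j>k}j^2|d_jg_i|^2}Q^{1/2}\lesssim2^{-\max(k,3\nu_i)/4}+
\begin{cases}2^{-\nu_i/2},&k\le\nu_i,\\ \kappa_i,&\nu_i<k<3\nu_i,\\0,&k\ge3\nu_i.\end{cases}
\]
The middle case occurs for at most one $i$, so the sum over $i$ tends to zero as $k\to\infty$. Hence $[\gamma-\beta]_N\to0$, and \eqref{eq:C} holds by Lemma \ref{lem:linear}. By Proposition \ref{prop:dyadic}(iv), a constant $p$ satisfies $p>p_s$ if and only if $p>r$.
\end{proof}

\subsection{Lemmas}\label{sec:lemmas}

The first lemma collects the elementary facts about the operators.

\begin{lem}\label{lem:symbols}
\begin{itemize}
\item[(i)] The symbols of $\bP_1,\bP_2,\bP_3$ are of type $(N,m)$, with constants independent of $N$, $m$ and $\Lambda$.
\item[(ii)] The operators $A_m$, $AS_N$ and $A_mS_N$ are bounded on $\Lp$, the last one uniformly in $m$. For $f\in\cS$ we have $A_mf\to Af$ in $\Lp$.
\item[(iii)] For all $\Lambda,\varepsilon>0$ there is $C$ with $\|(B_\Lambda-A)f\|\le\varepsilon\|f|F\|+C\|f\|$ for $f\in\cS$.
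\end{itemize}
\end{lem}

\begin{proof}
(i) For $\bP_1$ and $\bP_3$ this follows from the substitution $\xi\mapsto2^l\xi$. The symbol of $A_m$ is $2^{m\sigma}\rho(\sigma,2^{-m}\xi)$, where
\[
\rho(\sigma,\xi)=c(\sigma)\int\Big(2\sin\frac{\xi\cdot h}2\Big)^{2M}\frac{1-\varphi_0(h)}{|h|^{n+\sigma}}\,dh>0\qquad(\xi\ne0).
\]
On the one hand, $\rho=|\xi|^\sigma-\rho_0$, where $\rho_0$ is the same integral with $\varphi_0$ in place of $1-\varphi_0$. The function $\rho_0$ is smooth in $(\sigma,\xi)$ and vanishes to the order $2M>s^+$ at $\xi=0$.

On the other hand, expanding the power of the sine gives $\rho=\rho_\infty(\sigma)+\rho_1$ with $\rho_\infty>0$. Here $\rho_1$ is a combination of dilated Fourier transforms of $(1-\varphi_0(h))|h|^{-n-\sigma}$. Hence $\rho_1$ and $\partial_\sigma\rho_1$ decrease rapidly as $|\xi|\to\infty$, together with all their $\xi$-derivatives.

It follows that $\rho\approx\min(|\xi|,1)^\sigma$, which gives the lower bound in Definition \ref{dfn:type}. The first representation gives the derivative bounds for $l\le m$; the factor $m-l$ produced by $\partial_\sigma$ is absorbed by $2^{-(m-l)(2M-s^+)}$. The second representation gives them for $l>m$.

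(ii) The part $|h|\ge t$ of the integrals is bounded by $C_t\cM f$, since the kernel has an integrable radially decreasing majorant there. For the part $|h|\le t\le1$, Taylor's formula gives the bound
\[
Ct^{2M-s^+}\sup_{|y-x|\le M}|\nabla^{2M}f(y)| .
\]
With $S_Nf$ in place of $f$, this supremum is at most $C_N\cM f(x)$. For $f\in\cS$ it decreases rapidly in $x$. All claims follow.

(iii) For $l\ge1$, the multiplier $2^{l(2-\sigma)}((\Lambda^2+|\xi|^2)^{\sigma/2}-|\xi|^\sigma)$, localized to $|\xi|\approx2^l$, has a kernel of scale $l$. By \eqref{eq:shift},
\[
\|(B_\Lambda-A)\varphi_l(D)f\|\le C_\Lambda2^{-2l}\|f|F\| .
\]
We sum over $l>N$, with $N$ large, and use that $(B_\Lambda-A)S_N$ is bounded on $\Lp$.
\end{proof}

The second lemma compares $\delta$ with its linearization $\gamma$. It holds for $s$ of any sign.

\begin{lem}\label{lem:linear}
\begin{itemize}
\item[(i)] Condition \eqref{eq:C} holds if and only if $[\gamma]_0<\infty$.
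\item[(ii)] For $N\ge1$ we have $[\delta]_N\lesssim[\gamma]_N$ and $[\delta-\gamma]_N\lesssim\mu_N[\gamma]_N$.
\item[(iii)] If \eqref{eq:V} holds and $[\delta]_0<\infty$, then $[\gamma]_0<\infty$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For $Q\in\cD_k$, orthogonality gives
\begin{equation}\label{eq:Abel}
\sum_{j>k}j^2\av{|d_js|^2}Q=k^2\av{|s-E_ks|^2}Q+\sum_{j\ge k}(2j+1)\av{|s-E_js|^2}Q .
\end{equation}
The first term on the right is bounded, because $s\in\Clog$. Further,
\[
\int_Q|s-E_js|^2\le2^{jn}\int_Q\int_Q|s(x)-s(y)|^2\chi_{\{|x-y|\le\sqrt n2^{-j}\}}\,dx\,dy .
\]
Summing over $j$ shows that \eqref{eq:C} implies $[\gamma]_0<\infty$.

Conversely, let $Q$ be any cube with side in $(2^{-k-1},2^{-k}]$. By $\log$-H\"older continuity, the pairs with $|x-y|>2^{-2k}$ contribute $O(|Q|)$ to the integral in \eqref{eq:C}. Consider the pairs with $2^{-j-1}<|x-y|\le2^{-j}$, where $j\ge2k$, and let $i=\lfloor j/2\rfloor$. If $x$ and $y$ lie in the same cube of $\cD_i$, then
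\[
|s(x)-s(y)|\le|s-E_is|(x)+|s-E_is|(y).
\]
Otherwise $x$ lies in a set of measure $O(2^{-j/2}|Q|)$. So these pairs contribute at most
\[
C(j+1)\Big(\int_Q|s-E_is|^2+2^{-j/2}|Q|\Big).
\]
We cover $Q$ by $2^n$ cubes of $\cD_k$, sum over $j$ and use \eqref{eq:Abel}.

(ii) Let $R\in\cD_K$ with $K\ge N$, and let $z=K(s-\av sR)\chi_R$, a uniformly bounded function. For $K<j\le2K$ put $\theta_j=(j\ln2)/K<2$. On $R$ we have
\[
\gamma_j=\theta_jd_jz,\qquad\delta_j=\frac{\alpha_j}{E_{j-1}e^{\theta_jz}},\qquad\text{where}\quad\alpha_j=\sum_{l\ge1}\frac{\theta_j^l}{l!}\,d_j(z^l).
\]
In the next two displays $j$ runs over $K<j\le2K$. Minkowski's inequality and orthogonality give
\begin{equation}\label{eq:block1}
\sum_j\av{\delta_j^2}R\lesssim\av{z^2}R,\qquad\sum_j\av{(\alpha_j-\gamma_j)^2}R\lesssim\av{z^4}R\lesssim\mu_N^2\av{z^2}R .
\end{equation}
The last step is (F4) in $L_4$, with $\cM^\#z\lesssim\min(\mu_N,\cM z)$.

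By \eqref{eq:JN}, $\av{z^2}R\lesssim\mu_N^2$. Applying the first estimate in \eqref{eq:block1} to $R$ and its subcubes, we see that the block $(\delta_j)_{K<j\le2K}$ has Carleson norm $O(\mu_N)$. Moreover $|\delta_j-\alpha_j|\lesssim|\delta_j|E_{j-1}|z|$. So \eqref{eq:embed}, Doob's inequality and \eqref{eq:block1} give
\begin{equation}\label{eq:block2}
\sum_j\av{(\delta_j-\gamma_j)^2}R\lesssim\mu_N^2\av{z^2}R .
\end{equation}
Now let $Q\in\cD_k$ with $k\ge N$, and let $K_i=2^ik$. We sum \eqref{eq:block1} and \eqref{eq:block2} over $K=K_i$, $0\le i<I$, and average over the cubes $R\subset Q$. The right sides are controlled by
\[
\sum_{i<I}K_i^2\av{|s-E_{K_i}s|^2}Q\lesssim\sum_{j>k}\min(j,K_I)^2\av{|d_js|^2}Q .
\]
Letting $I\to\infty$ proves (ii).

(iii) By $\log$-H\"older continuity, the last sum is at most $C(\Gamma+1)$, where $\Gamma=\av{\sum_{k<j\le K_I}\gamma_j^2}Q<\infty$. Hence $\Gamma\le2[\delta]_0^2+C\mu_N^2(\Gamma+1)$. For large $N$ this bounds $\Gamma$ independently of $Q$ and $I$.
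\end{proof}

\end{document}
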